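\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Charm and bottom production in photon-photon collisions\\
without an ansatz for the dipole-dipole cross section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dipole calculations of heavy quark production by two real photons rest on a guessed dipole-dipole cross section. I replace the guess by two general properties, symmetry and Wilson-line positivity. I find the exact region which they allow for the ratios of the single-resolved, dipole-dipole and $2Q2\bar Q$ contributions, and I bound these ratios in terms of the dipole-nucleon cross section. With Saturation Model input, standard masses and couplings, and high energies up to 400 GeV, the single-resolved term is at least 40\% of the dipole-dipole term for charm and 21\% for bottom. The charm limit rises to 48\% if the $2c2\bar c$ fraction is 8\%.
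\end{abstract}

\section{Introduction}

The Saturation Model (SM) \cite{GW} describes small-$x$ photon-proton scattering with one function, the dipole-nucleon cross section $\sigma_{dN}$. Its extension to two photons \cite{TKM} needs a second one, the dipole-dipole cross section $\sigma_{dd}$. Szczurek \cite{Sz1,Sz2} applied this scheme to heavy quarks and added a single-resolved term, in which one photon becomes a vector meson. He estimated it at 30--40\% of the dipole-dipole term for charm and 15--20\% for bottom, and the $2c2\bar c$ channel at about 8\%. He also noted that it is unclear how to obtain $\sigma_{dd}$ from $\sigma_{dN}$.

That difficulty remains. Motyka and T\^imneanu \cite{MT} estimated the dipole-dipole term to logarithmic accuracy by counting the dipoles in a photon. A second prescription for $\sigma_{dd}$ was proposed in \cite{Gon}, following \cite{IKT}. A recent comparison \cite{ZBV} finds that the two prescriptions differ by $48\pm12\%$ in the total $\gamma\gamma$ cross section at $W=200$ GeV. The NNLO calculation \cite{NNLO} concerns the terms proportional to $e_Q^4$ in direct production, so it does not settle this question.

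Here I derive statements valid for every symmetric $\sigma_{dd}$ that is an average of Wilson lines. Two ideas are borrowed. Bounds from the convex hull of photon wave functions were developed for $\gamma^*p$ scattering in \cite{EN}. Fourier positivity was used to test dipole-nucleon models in \cite{GP}. To my knowledge the resulting two-photon bounds, Eqs.~(\ref{region}), (\ref{parallel}), (\ref{Dmax}) and (\ref{Hmax}), are new. All numbers below are evaluations of closed formulas.

\section{Heavy quark production in photon-nucleon scattering}

At high energy a real photon produces the flavour $f$ on a target with the cross section $\int d^2\rho\,w_f(\rho)\sigma(\rho)$, where $\sigma$ is the dipole cross section and \cite{NZ}
\begin{equation}
w_f(\rho)=\frac{N_c\alpha e_f^2}{2\pi^2}\,m_f^2
\Big[\tfrac23K_1^2(m_f\rho)+K_0^2(m_f\rho)\Big].
\end{equation}
The momentum fraction of the quark has been integrated out. The energy is fixed throughout.

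\paragraph{Positivity.}
In the eikonal approximation $\sigma$ is an average of Wilson lines $\Omega$ over the target field, with a positive weight:
\[
\sigma(\vec\rho)=\frac1{N_c}\int d^2b\,
\big\langle\|\Omega(\vec b+\vec\rho)-\Omega(\vec b)\|^2\big\rangle,
\qquad \|A\|^2={\rm tr}\,AA^\dagger .
\]
For real $c_i$ with $\sum c_i=0$ this gives
\[
\sum_{ij}c_ic_j\,\sigma(\vec\rho_i-\vec\rho_j)
=-\frac2{N_c}\int d^2b\,
\Big\langle\Big\|\sum_ic_i\Omega(\vec b+\vec\rho_i)\Big\|^2\Big\rangle\le0 .
\]
By the L\'evy--Khintchine theorem \cite{SSV}, a continuous even function with this property and $\sigma(0)=0$ has, after angular averaging, the form
\begin{equation}
\sigma(\rho)=\int_{[0,\infty)}n(du)\,\frac{1-J_0(\sqrt u\,\rho)}{u},
\qquad n\ge0 .
\label{LK}
\end{equation}
Here $u=k_\perp^2$, and $n$ is proportional to the unintegrated gluon distribution. Multiple scattering is included to all orders.

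\paragraph{The photon as a mixture of packets.}
Put $t=u/m_f^2$ and $p=\zeta(1-\zeta)$, with a Feynman parameter $\zeta\in[0,1]$. The integrals of $m_f^2K_0^2$ and $m_f^2K_1^2$ against $1-J_0$ are $\pi\int d\zeta\,pt/(1+pt)$ and $\pi\int d\zeta\,(\frac12-p)t/(1+pt)$. They give the familiar impact factor
\begin{equation}
I_f(u)=\int d^2\rho\,w_f\,(1-J_0)=U_f\,\phi(t),
\qquad U_f=\frac{N_c\alpha e_f^2}{3\pi},
\end{equation}
\begin{equation}
\phi(t)=\frac t2\int_0^1 d\zeta\,\frac{1+p}{1+pt}
=\frac12+\frac{2(t-1)}{\sqrt{t(t+4)}}\,{\rm arsinh}\frac{\sqrt t}2 .
\label{phi}
\end{equation}
The function $\phi$ increases. It behaves as $7t/12$ at small $t$ and as $\ln t+\frac12+o(1)$ at large $t$. The substitution $w=\zeta/(1-\zeta)$ on $\zeta<\frac12$ shows that for $t\ge1$
\begin{equation}
\phi(t)=\frac12+\int_0^1\frac{(t-1)\,dw}{1+(t+2)w+w^2}
\le\frac12+\frac{t-1}{t+2}\ln(t+3).
\label{phibound}
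\end{equation}

We call the normalized size distribution $K_0(\rho/\sqrt x)/(2\pi x)$ a \emph{packet} of size $x$. Its impact factor is $E_x(u)=xu/(1+xu)$. Setting $x=p/m_f^2$ in (\ref{phi}) shows that the photon is a positive mixture of packets:
\begin{equation}
I_f=\int\nu_f(dx)\,E_x,\qquad
\nu_f(dx)=U_f\frac{1+m_f^2x}{\sqrt{1-4m_f^2x}}\frac{dx}x,\qquad
0<x<x_f\equiv\frac1{4m_f^2}.
\label{nu}
\end{equation}

\paragraph{The vector meson target.}
Let $\sigma_{dV}$ be the dipole-meson cross section. Quark counting gives $\sigma_{dV}=\frac23\sigma_{dN}$ \cite{Sz1}. With $n_V$ its measure in (\ref{LK}), a packet has the cross section
\begin{equation}
s(x)=x\int\frac{n_V(du)}{1+xu}\equiv Cx\,\tau(x),\qquad
C=\int n_V(du),\qquad 0<\tau\le1 .
\end{equation}
We take $C$ finite for now and relax this later. By (\ref{nu}), the cross section for $\gamma V\to Q\bar QX$ is
\begin{equation}
\sigma_V=\int\nu_Q(dy)\,s(y)=\frac{7CU_Q}{12m_Q^2}\,\langle\tau\rangle,
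\qquad
\langle\,\cdots\rangle\equiv\frac67\int_0^1d\zeta\,(1+p)\cdots,
\label{sigV}
\end{equation}
where $y=p/m_Q^2$. We shall need $\langle p\rangle=6/35$ and $\langle\ln(1/p)\rangle=41/21$.

The number $\eta=1/\langle\tau\rangle-1$ measures the effect of saturation. In the SM, $\sigma_{dV}\propto1-\exp(-\rho^2Q_s^2/4)$, so $n_V\propto u\,e^{-u/Q_s^2}du$, whose mean is $2Q_s^2$. Jensen's inequality, applied first in $u$ and then in $p$, gives
\begin{equation}
\eta\le\frac{12}{35}\,\frac{Q_s^2}{m_Q^2}.
\label{eta}
\end{equation}

\section{Heavy quark production in photon-photon scattering}

We call an orientation-averaged $\sigma_{dd}(\rho_1,\rho_2)$ \emph{admissible} if it is symmetric and has the form (\ref{LK}) in each argument when the other is fixed. Symmetry holds because either dipole may be regarded as the target. Positivity then follows as in Section 2. As usual in the dipole picture, $\sigma_{dd}$ does not depend on flavour or on the quark momentum fractions.

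Write $\sigma(A,B)$ for $\sigma_{dd}$ integrated over two size distributions. The meson $V$ is taken to be a packet of size $X\ge x_q$, where $q$ is the lightest quark, and $\sigma_{dV}$ is $\sigma_{dd}$ averaged over this packet. The choice $X=\infty$ identifies $\sigma_{dV}(\rho)$ with $\sigma_{dd}(\rho,\infty)$, as in \cite{Sz1}. The choice $X=4/m_\rho^2$ corresponds to the monopole meson form factor used in two-gluon exchange models \cite{GS}.

The three contributions are
\begin{equation}
\sigma^{SR}=2\kappa\,\sigma_V,\qquad
\sigma^{dd}=2\sum_f\sigma(Q,f)\equiv2D\,\sigma_V,\qquad
\sigma^{2Q2\bar Q}=\sigma(Q,Q)\equiv H\sigma_V,
\end{equation}
with $\sigma_V=\sigma(Q,V)$ and $\kappa=\sum_V4\pi\alpha/f_V^2$. The sum over $f$ runs over the lighter flavours, and we assume $m_Q\ge3.3\,m_f$. The single-resolved fraction is
\[
R_Q=\sigma^{SR}/\sigma^{dd}=\kappa/D .
\]
Counting the two-pair events twice, the inclusive yield is $2(\kappa+D+H)\sigma_V$.

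\paragraph{Existing prescriptions.}
Two-gluon exchange is manifestly admissible. So is Model~1 of \cite{TKM},
\begin{equation}
\sigma_{dd}\propto1-\exp\Big[-\frac{Q_s^2}4\,
\frac{\rho_1^2\rho_2^2}{\rho_1^2+\rho_2^2}\Big].
\label{model1}
\end{equation}
It is a composition of two Bernstein functions of $\rho_1^2$. Hence it is a positive mixture of functions $1-e^{-\lambda\rho_1^2}$ \cite{SSV}, each of the form (\ref{LK}).

Let $N$ be the SM amplitude. Model~2 of \cite{TKM}, $\sigma_{dd}\propto N(\rho_<)$, and the prescription of \cite{Gon}, $\sigma_{dd}=2\pi\rho_>^2N(\rho_<)$, are not admissible. Both are $O(\rho_1^2)$ at small $\rho_1$, so $n$ would have finite mass by Fatou's lemma. Then (\ref{LK}) would be differentiable in $\rho_1$. But both have a kink at $\rho_1=\rho_2$, because $0<\rho N'<2N$.

\paragraph{The exact allowed region.}
Define
\[
{\cal D}(u)=\frac{\sum_fI_f(u)}{E_X(u)},\qquad
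{\cal H}(u)=\frac{I_Q(u)}{E_X(u)} .
\]
Both functions increase, since $E_x/E_X$ does for $x<X$. They start at
\[
{\cal D}(0)=\frac7{12X}\sum_f\frac{U_f}{m_f^2},\qquad
{\cal H}(0)=\frac{7U_Q}{12Xm_Q^2}.
\]
Put $B_0=\sum_fU_f/U_Q$ and $A_0={\cal D}(0)-B_0{\cal H}(0)$. Let $u_0$ be the first positive zero of ${\cal D}'-B_0{\cal H}'$, or infinity if there is none.

Our first result is that the closure of the set of pairs $(H,D)$ produced by admissible cross sections is exactly
\begin{equation}
\boxed{\;H\ge{\cal H}(0),\qquad A_0+B_0H\le D\le D_+(H).\;}
\label{region}
\end{equation}
The upper boundary $D_+$ is the curve $({\cal H}(u),{\cal D}(u))$ for $u\le u_0$, continued as a straight line of slope $B_0$.

To prove this, integrate $\sigma_{dd}$ over the heavy dipole with the weight $w_Q$. The result has the form (\ref{LK}) in the other dipole, with a measure $n_Q$. Therefore
\begin{equation}
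D=\int P(du)\,{\cal D}(u),\qquad H=\int P(du)\,{\cal H}(u),\qquad
P(du)=\frac{E_X(u)\,n_Q(du)}{u\,\sigma_V},
\label{P}
\end{equation}
and $P$ is a probability measure. In particular $H\ge{\cal H}(0)$. It remains to establish linear inequalities between ${\cal D}$ and ${\cal H}$, for which we use a chord argument of Karlin--Novikoff type \cite{KN}. Write
\[
E_X\,[{\cal D}-A-B{\cal H}]=\int\lambda(dx)\,E_x,\qquad
\lambda=\sum_f\nu_f-B\nu_Q-A\,\delta_X .
\]
The density of $\nu_f/U_f$ at fixed $x$ increases with the mass. So for $B\ge B_0$,
\begin{equation}
\lambda\le0\ \text{ on }(0,x_Q),\qquad\lambda\ge0\ \text{ on }(x_Q,X).
\label{signs}
\end{equation}

\emph{Lower edge.} Take $A=A_0$ and $B=B_0$. For $X=\infty$ we have $A_0=0$, and ${\cal D}\ge B_0{\cal H}$ because $\phi$ increases. For finite $X$, the choice of $A_0$ gives $\int\lambda\,x=0$. The $dx/x$ singularities cancel in $\lambda$, and its total mass follows from the limit $u\to\infty$:
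\[
\Lambda=\int\lambda=\sum_fU_f\ln\frac{m_Q^2}{m_f^2}-A_0\ge0 .
\]
The sign holds because $A_0\le\frac73\sum_fU_f$ and $\ln3.3^2>\frac73$.

Now $E_x$ is concave in $x$ and vanishes at $x=0$. Its chord $\ell(x)$ through $x_Q$ and $X$ thus has $\ell(0)\ge0$. The difference $E_x-\ell$ has the sign pattern (\ref{signs}) and vanishes at $X$. Hence
\[
\int\lambda\,E_x=\int\lambda\,(E_x-\ell)+\ell(0)\Lambda\ge0 .
\]
This gives ${\cal D}\ge A_0+B_0{\cal H}$. It also shows that the analytic, nonconstant function ${\cal D}-B_0{\cal H}$ increases on $(0,u_0)$.

\emph{Upper edge.} Take any $v>0$ at which $B={\cal D}'(v)/{\cal H}'(v)\ge B_0$, and put $A={\cal D}(v)-B{\cal H}(v)$. With $\xi=x/(1+xv)$,
\[
\frac{E_x(u)}u=\frac{\xi}{1+(u-v)\xi}.
\]
The double zero of ${\cal D}-A-B{\cal H}$ at $u=v$ means that $\int\lambda\,\xi=\int\lambda\,\xi^2=0$. We may therefore subtract from $1/[1+(u-v)\xi]$ its chord through $\xi(x_Q)$ and $\xi(X)$ without changing $\int\lambda E_x$. This function is convex in $\xi$. The difference has signs opposite to (\ref{signs}) and vanishes at $X$, so $\int\lambda E_x\le0$. Averaging with $P$ gives
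\begin{equation}
D\le{\cal D}(v)+B\,[H-{\cal H}(v)].
\label{tangent}
\end{equation}
Choosing ${\cal H}(v)=H$, or $v=u_0$ if $H>{\cal H}(u_0)$, yields $D\le D_+(H)$.

\emph{Attainment.} Every finitely supported $P$ on $(0,\infty)$ comes from an admissible cross section,
\[
\sigma_{dd}=\sum_ig_i\,[1-J_0(\sqrt{u_i}\,\rho_1)]\,[1-J_0(\sqrt{u_i}\,\rho_2)],
\qquad g_i>0 .
\]
A single term gives the curved boundary. As $u\to\infty$, ${\cal H}$ diverges while ${\cal D}-B_0{\cal H}$ stays bounded. A distant point of vanishing weight therefore moves $(H,D)$ along a line of slope $B_0$. Starting from $u_0$, or from $u\to0$, this gives the two straight edges. Mixtures fill the interior, which completes the proof.

\paragraph{Bounds from the dipole-nucleon cross section.}
We now prescribe $\sigma_{dV}$ and use the symmetry. Let $G(x,y)$ be the cross section of two packets, so that $G(X,y)=s(y)$. For any finite $X_0$ with $x\le X_0\le X$, and for $y\le X$, our second result is
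\begin{equation}
\boxed{\;\frac1{G(x,y)}\ge\frac1{s(y)}+\frac1C\Big(\frac1x-\frac1{X_0}\Big).\;}
\label{parallel}
\end{equation}

Indeed, positivity gives $G(x,y)=x\int n_y(du)/(1+xu)$, which increases with $x$. By symmetry $G$ also increases with $y$, so $G(x,y)\le s(x)\le Cx$. Letting $x\to0$ shows that the total mass $n_0$ of $n_y$ is at most $C$. Put $\theta=x/X_0$ and $\chi=1/(1+X_0u)$. Then
\[
\frac1{1+xu}=\frac{\chi}{\theta+(1-\theta)\chi}
\]
is concave in $\chi$, and Jensen's inequality gives
\[
\frac x{G(x,y)}\ge\frac{\theta X_0}{G(X_0,y)}+\frac{1-\theta}{n_0}.
\]
Since $G(X_0,y)\le s(y)$ and $n_0\le C$, this proves (\ref{parallel}).

To bound $D$, take $X_0=x_f$ and $y\le x_Q$. Define $T=C/[m_f^2s(y)]$, so that $T\ge T_f\equiv4m_Q^2/m_f^2$. Equation (\ref{parallel}) gives
\begin{align*}
\frac1{s(y)}\int\nu_f(dx)\,G(x,y)
&\le U_f\frac T2\int_0^1\frac{(1+p)\,d\zeta}{1+p(T-4)}
=U_f\frac{T\,\phi(T-4)}{T-4}\\
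&\le U_f\Big[\ln T+\frac12+\delta_f\Big],\qquad
\delta_f=\frac{\ln T_f}{T_f}+\frac2{T_f-4}.
\end{align*}
The last step uses (\ref{phibound}) and $T(T-5)/[(T-4)(T-2)]\le1+1/T$.

By (\ref{sigV}), the remaining integral over $y$ is the average $\langle\tau\cdots\rangle/\langle\tau\rangle$. In it,
\[
\ln T=\ln T_f+\ln\frac1{4p}+\ln\frac1\tau .
\]
Using $\tau\ln(1/4p)\le\ln(1/4p)$ and $\tau\ln(1/\tau)\le1-\tau$, we obtain
\begin{equation}
\boxed{\;D\le\sum_fU_f\Big[\ln\frac{m_Q^2}{m_f^2}+\frac{103}{42}+\delta_f
+\Big(\frac{62}{21}-\ln4\Big)\eta\Big].\;}
\label{Dmax}
\end{equation}
The meson entered only through $E_x\le E_X$ for $x\le x_q$. The bound therefore holds for any meson whose impact factor is at least $E_{x_q}$.

To bound $H$, take $X_0=x_q$ and use $1/x+1/y\ge8m_Q^2$. Then $G\le Cxy/[(x+y)(1-m_q^2/2m_Q^2)]$. Polar coordinates for $2\zeta-1$ and $2\zeta'-1$ give
\[
\iint\frac{d\zeta\,d\zeta'}{p+p'}=4K,\qquad
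\iint\frac{pp'\,d\zeta\,d\zeta'}{p+p'}=\frac3{16}-\frac K8,
\]
where $K$ is Catalan's constant. Hence
\begin{equation}
H\le\frac37\Big(\frac{19}{16}+\frac{31K}8\Big)
\frac{U_Q(1+\eta)}{1-m_q^2/2m_Q^2}
\simeq\frac{2.03\,U_Q(1+\eta)}{1-m_q^2/2m_Q^2}.
\label{Hmax}
\end{equation}

The logarithm in (\ref{Dmax}) cannot be improved. Consider (\ref{model1}) with $X=\infty$ and $Q_s\to0$. The moments of the wave function are
\[
\int d^2\rho\,w_f\,(m_f\rho)^{2a}=U_fM(a),\qquad
M(a)=\frac{2^{2a-1}(5a+2)\,\Gamma(a+1)^4}{a\,\Gamma(2a+2)} .
\]
The Mellin representation of $\rho_2^2/(\rho_1^2+\rho_2^2)$, with $0<{\rm Re}\,a<1$, gives
\begin{align}
D&=\sum_fU_f\int\frac{da}{2\pi i}\,\frac{\pi}{\sin\pi a}\,
\frac{M(a)M(1-a)}{M(1)}\Big(\frac{m_Q^2}{m_f^2}\Big)^{a}\nonumber\\
&=\sum_fU_f\Big[\ln\frac{m_Q^2}{m_f^2}+\frac{19}{42}+o(1)\Big]
\label{DTKM}
\end{align}
as $m_Q/m_f\to\infty$, from the double pole at $a=0$. The best possible constant in (\ref{Dmax}) thus lies between $19/42$ and $103/42$. I have not determined it.

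Equation (\ref{DTKM}) also explains why the single-resolved fraction in this model is smaller for bottom. The constant $\kappa$ is the same for both flavours, while $D$ grows as $\ln m_Q^2$ and gains a charm term.

\paragraph{Anomalous dimensions.}
If $C$ is infinite, we still have $G(x,y)\le\min[s(x),s(y)]$. Suppose that $s(x)/x^\gamma$ is nondecreasing for $x\le x_Q$, with $0<\gamma\le1$. Then $G(x,y)\le s(y)\min[1,(x/y)^\gamma]$.

With $\beta=\sqrt{1-4m_f^2x}$, the $\nu_f$-mass above $x$ is
\[
U_f\Big[\ln\frac{1+\beta}{1-\beta}+\frac\beta2\Big]
\le U_f\Big[\ln\frac1{m_f^2x}+\frac12\Big].
\]
Integration by parts gives $\int\nu_f(dx)\,G\le s(y)\,U_f[\ln(1/m_f^2y)+\frac12+1/\gamma]$. By Chebyshev's integral inequality, the remaining average of $\ln(1/p)$ is largest for $s\propto y^\gamma$, where it is a derivative of beta functions. With $\psi=\Gamma'/\Gamma$,
\begin{equation}
D\le\sum_fU_f\Big[\ln\frac{m_Q^2}{m_f^2}+\frac12+\frac1\gamma
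+2\psi(2\gamma)-2\psi(\gamma)+\frac2{2\gamma+1}-\frac5{5\gamma+2}\Big].
\label{anom}
\end{equation}

\paragraph{Charm.}
We use $m_q=0.21$ GeV for $u,d,s$, $m_c=1.3$ GeV and $m_b=4.5$ GeV \cite{TKM}. The couplings $f_V^2/4\pi=2.20,\ 23.6,\ 18.4$ \cite{BSYP} give $\kappa=0.551\,\alpha$. Further, $U_u+U_d+U_s=0.2122\,\alpha$ and $U_c=0.1415\,\alpha$. With the SM parameters of \cite{TKM} and $x_g=4m_Q^2/W^2$, we have $Q_s^2\le1$ GeV$^2$ for $W\le400$ GeV.

Equations (\ref{eta}), (\ref{Dmax}) and (\ref{Hmax}) then give $D\le1.372\,\alpha$ and $H\le0.351\,\alpha$. For $1/X=m_\rho^2/4=0.150$ GeV$^2$ we also have $D\ge{\cal D}(0)=0.421\,\alpha$. Thus
\begin{equation}
0.40\le R_c\le1.31
\end{equation}
for every admissible $\sigma_{dd}$ that matches the SM. Only the upper limit depends on the value of $X$. The omitted term in which the other photon gives $b\bar b$ adds less than $0.02\,\alpha$ to $D$, by symmetry and (\ref{Dmax}) for bottom.

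The window narrows once $H$ is known, as Table~1 shows. Here $u_0\simeq8.4$ GeV$^2$. In each row the inclusive yield is fixed to within $\pm15\%$, with no assumption on the shape of $\sigma_{dV}$. The additional input is a process in which both dipoles are small.

\begin{table}[h]
\centering
\begin{tabular}{ccccc}
\hline
$v/m_c^2$ & $H/\alpha$ & $D/\alpha$ & $R_c$ & $(\kappa+D+H)/\alpha$\\
\hline
0.1 & 0.015 & 0.433--0.559 & 0.99--1.27 & 1.00--1.13\\
1   & 0.077 & 0.526--0.907 & 0.61--1.05 & 1.15--1.54\\
3   & 0.172 & 0.669--1.123 & 0.49--0.82 & 1.39--1.85\\
\hline
\end{tabular}
\caption{The exact ranges (\ref{region}) for charm at $H={\cal H}(v)$, for $1/X=0.150$ GeV$^2$.}
\end{table}

A $2c2\bar c$ fraction of 8\% means $H=0.16D$. We insert this in the lower edge of (\ref{region}), where $A_0=0.410\,\alpha$ and $B_0=1.5$, and in (\ref{tangent}) at $v=3m_c^2$, where $B=1.77$. The result is
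\begin{equation}
0.48\le R_c\le1.03 .
\end{equation}
For $X=\infty$ the lower limit is $0.49$. With these masses and couplings, no admissible $\sigma_{dd}$ gives both 8\% and 30--40\%.

\paragraph{Bottom.}
Including charm among the lighter flavours, we find $0.428\,\alpha\le D\le2.55\,\alpha$, so that
\begin{equation}
0.21\le R_b\le1.29 .
\end{equation}

For comparison, (\ref{DTKM}) without power corrections gives $R_c\simeq0.63$ and $R_b\simeq0.30$. These values show the two-to-one pattern of \cite{Sz1} but are almost twice as large. I have not repeated that numerical calculation, which contains threshold factors and a flavour-dependent $x_g$, and I cannot say which input causes the difference.

The limits do depend on the inputs. For $m_q=0.14$ GeV and $X\ge x_q$, the charm limit $0.40$ becomes $0.35$. For the masses above and $\gamma=3/4$ in place of the SM, (\ref{anom}) gives $R_c\ge0.33$ and $R_b\ge0.17$.

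\section{Conclusions}

The relative sizes of the mechanisms of heavy quark production in photon-photon collisions can be constrained without choosing a dipole-dipole cross section. Positivity gives the exact allowed region (\ref{region}). Symmetry gives (\ref{parallel}), which turns the dipole-nucleon cross section into upper limits on the dipole-dipole and $2Q2\bar Q$ terms. Two published prescriptions for $\sigma_{dd}$, taken with the SM amplitude, fail the positivity requirement.

With SM input and standard parameters, the single-resolved correction is at least 40\% for charm and 21\% for bottom. The earlier estimates lie at or below these minima. With quark counting and the monopole meson, the three terms together amount to 0.95--2.22\% of the dipole cross section for $\gamma N\to c\bar cX$, and to 0.95--3.1\% of that for $\gamma N\to b\bar bX$.

These statements hold within the high-energy dipole picture, with $m_q$ and $\kappa$ as inputs. They do not cover threshold corrections or the direct and double-resolved terms. They also leave open a possible overlap between vector mesons and large light-quark dipoles.

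\begin{thebibliography}{99}
\bibitem{GW} K. Golec-Biernat and M. W\"usthoff, Phys. Rev. D59 (1999) 014017.
\bibitem{TKM} N. T\^imneanu, J. Kwieci\'nski and L. Motyka, Eur. Phys. J. C23 (2002) 513.
\bibitem{Sz1} A. Szczurek, hep-ph/0207152.
\bibitem{Sz2} A. Szczurek, hep-ph/0203050.
\bibitem{MT} L. Motyka and N. T\^imneanu, hep-ph/0209029.
\bibitem{Gon} V.P. Gon\c calves, M.S. Kugeratski, E.R. Cazaroto, F. Carvalho and F.S. Navarra, Eur. Phys. J. C71 (2011) 1779.
\bibitem{IKT} E. Iancu, M.S. Kugeratski and D.N. Triantafyllopoulos, Nucl. Phys. A808 (2008) 95.
\bibitem{ZBV} G. Zardo Becker, B. Bodmann and C.A. Zen Vasconcellos, arXiv:2611.27801.
\bibitem{NNLO} \emph{NNLO QCD corrections to $\gamma\gamma\to Q\bar Q$ from Local Unitarity combined with Coulomb resummation and NLO EW effects}, arXiv:2509.13439.
\bibitem{EN} C. Ewerz and O. Nachtmann, hep-ph/0611076; C. Ewerz, A. von Manteuffel and O. Nachtmann, arXiv:0708.3455.
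\bibitem{GP} B.G. Giraud and R. Peschanski, arXiv:1604.01932.
\bibitem{NZ} N.N. Nikolaev and B.G. Zakharov, Z. Phys. C49 (1991) 607.
\bibitem{SSV} R.L. Schilling, R. Song and Z. Vondra\v cek, \emph{Bernstein Functions}, 2nd ed., De Gruyter, 2012.
\bibitem{GS} J.F. Gunion and D.E. Soper, Phys. Rev. D15 (1977) 2617.
\bibitem{KN} S. Karlin and A. Novikoff, Pacific J. Math. 13 (1963) 1251.
\bibitem{BSYP} T.H. Bauer, R.D. Spital, D.R. Yennie and F.M. Pipkin, Rev. Mod. Phys. 50 (1978) 261.
\end{thebibliography}

\end{document}
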